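\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}

\begin{document}

\title{Optimal Quantum Memory in a $\Lambda$-Atom Ensemble at Finite Filling\\ with Two-Photon Resonance EIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the storage of a single-mode light field in $N$ three-level atoms when the photon number is a finite fraction of $N$, so that the collective excitations are not bosons. We prove that one detuned control pulse, whose duration $T$ is independent of $N$, stores every state of at most $xN$ photons, for any $x<1$. Without decay the write--read infidelity is $O(1/N)$. With single-atom coupling $g$ and spontaneous emission rate $\gamma$, the best probability of writing $xN$ photons without loss tends to $\exp[-\gamma\artanh^2\!\sqrt{x}/(g^2T)]$. Two-photon resonance EIT attains this value, and no other control of the excited and metastable levels exceeds it. The exact optimum with cavity decay is also obtained.
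\end{abstract}

\maketitle

A quantum memory has to accept an unknown state of light, hold it in matter and return it on demand. Two basic questions about such a device are how many photons a given number of atoms can take, and how fast they can take them.

Memories based on electromagnetically induced transparency (EIT) rotate a dark-state polariton from a photon into a spin wave \cite{LYF,FL}. Sun, Li and Liu analyzed this process through a dynamic symmetry of the ensemble \cite{SLL}. Li and Sun extended the analysis to two-photon resonance with a nonzero one-photon detuning and gave a first-order adiabatic condition \cite{LS}. Both analyses treat the collective excitations as bosons, which requires a photon number $n\ll N$. The recent capacity--time relation for disordered ensembles rests on the same assumption \cite{Yi}.

Optimal efficiencies are known for linear memories \cite{Gorshkov,Kollath} and for single excitations in cavities \cite{GI,Goto}. Within adiabatic perturbation theory, the loss of a dark-state transfer can be written as a classical action \cite{Luo}. Less is known at high excitation. Exact dark states exist for all $n\le N$ \cite{WZ,Brown}, and related nonlinear dynamics has been studied in mean-field theory for photoassociation \cite{Mackie}. The closest work is that of Brown \emph{et al.}\ \cite{Brown}. They noted that detuning generically lifts the degeneracy of the zero-energy level, and they estimated the leakage to first order in terms of the smallest Bohr frequency. We are not aware of a controlled error bound, or of an optimal efficiency, at finite $n/N$.

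In this work we obtain both. We prove an adiabatic estimate for the full many-body state that is uniform in $n\le xN$ and needs no gap in the full spectrum. We then prove a matching bound for arbitrary controls. For a lossless cavity the two give
\begin{equation}
\lim_{N\to\infty}\mathcal P_{\rm opt}
=\exp\Big[-\frac{\gamma}{g^2T}\artanh^2\!\sqrt{x}\,\Big],
\label{main}
\end{equation}
where $\mathcal P_{\rm opt}$ is the largest probability of writing $\lfloor xN\rfloor$ photons in time $T$ without a spontaneous emission. The loss is not assumed to be small.

We take the model of Ref.~\cite{LS} and add decay. Each atom has a ground state $|b\rangle$, an excited state $|a\rangle$ and a metastable state $|c\rangle$, and $\sigma^{(j)}_{\mu\nu}=|\mu\rangle_{jj}\langle\nu|$. The probe mode $a$ drives $b\leftrightarrow a$, and a classical field $\Omega(t)$ drives $c\leftrightarrow a$ with the same detuning $\Delta$. The excited population and the photon number $\hat k=a^\dagger a$ decay at rates $\gamma$ and $\kappa$. As long as nothing has decayed, the state evolves with ($\hbar=1$)
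\begin{equation}
H=zS-\frac{i\kappa}{2}\hat k+\sum_{j=1}^N\big(g\,a\sigma^{(j)}_{ab}+\Omega\,\sigma^{(j)}_{ac}+{\rm h.c.}\big),
\label{H}
\end{equation}
where $S=\sum_j\sigma^{(j)}_{aa}$ and $z=\Delta-i\gamma/2$. Its propagator is a contraction, and we write $U$ for the propagator over $[0,T]$. The aim is to map $|n,b^N\rangle$, with $n$ photons and all atoms in $|b\rangle$, to $|0,c^n\rangle$, with no photons and the symmetric state of $n$ atoms in $|c\rangle$.

Put $\delta=N-n$ and $\xi=n/N$. The number of atoms in $|b\rangle$ is always $\delta+\hat k$. Let $A$ and $C$ be exact boson operators that count the atoms in $|a\rangle$ and $|c\rangle$ in the symmetric subspace \cite{HP}. On the states with $n$ quanta in the modes $a,A,C$,
\begin{align}
H={}&zA^\dagger A-\frac{i\kappa}{2}\hat k+\Omega(A^\dagger C+C^\dagger A)\nonumber\\
&+g\big(A^\dagger a\sqrt{\delta+\hat k}+\sqrt{\delta+\hat k}\,a^\dagger A\big).
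\label{HP}
\end{align}
The bosonic approximation replaces the square root by $\sqrt N$. We keep it.

We use pulses that do not depend on $n$,
\begin{equation}
\Omega(t)=g\sqrt N\cot\theta(t/T),
\label{pulse}
\end{equation}
where $\theta\in C^3[0,1]$ takes values in $(0,\pi/2]$, with $\theta(0)=\theta_0$, $\theta(1)=\pi/2$ and $\theta'(0)=\theta'(1)=0$. We fix $x<1$ and a number $K$, and assume
\begin{equation}
n\le xN,\quad 0<|z|\le g\sqrt N,\quad \|\theta\|_{C^3},\ \frac1{gT}\le K.
\label{hyp}
\end{equation}
All constants in $O(\cdot)$ depend only on $x$ and $K$, unless stated otherwise. Until Eq.~(\ref{adiabatic}) we set $g=1$ and $\tau=1/T$. That estimate is trivial if $|z|$ is below a fixed constant, so we may take $|z|$ larger than any such constant.

Depletion of the level $|b\rangle$ changes the mixing angle. We define a dressed angle $\vartheta\in[0,\pi/2]$, with $\sn=\sin\vartheta$ and $\cs=\cos\vartheta$, by
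\begin{equation}
\tan\vartheta=\frac{g\sqrt\rho}{\Omega},\quad \rho=N-n\sn^2,\quad \bar k=n\cs^2 .
\label{angle}
\end{equation}
Equivalently, $\tan\theta=\tan\vartheta/\sqrt{1-\xi\sn^2}$. This map is smooth and has $d\theta/d\vartheta\ge\sqrt{1-x}$. Hence $\vartheta\le\theta$ is well defined, and its $l$th time derivative is $O(\tau^l)$ for $l\le3$. The dark and bright polaritons are
\begin{equation}
D=\cs\,a-\sn\,C,\qquad B=\sn\,a+\cs\,C,
\end{equation}
and we put $\varepsilon=\sqrt{\rho+\Omega^2}=\sqrt\rho/\sn$.

The square root in Eq.~(\ref{HP}) can be removed by a time-dependent transformation of Dyson--Maleev type \cite{DM}. Let $W=W(\hat k)>0$, where
\begin{equation}
W(k)^2=\rho^{\,k-\bar k}\,\frac{\Gamma(\rho+1)}{\Gamma(\delta+k+1)} .
\end{equation}
Since $W(k)/W(k-1)=\sqrt{\rho/(\delta+k)}$ and $\rho=\delta+\bar k$, we have $W^{-1}(i\partial_t-H)W=i\partial_t-\tilde H$ with
\begin{align}
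\tilde H={}&\varepsilon(A^\dagger B+B^\dagger A)+zA^\dagger A-\frac{i\kappa}2(\hat k-\bar k)\nonumber\\
&+\frac{\hat k-\bar k}{\sqrt\rho}\Big(a^\dagger A-\frac{i\dot\rho}{2\sqrt\rho}\Big)+\text{scalar}.
\label{Ht}
\end{align}
For $\kappa=0$, the vector $WD^{\dagger n}|0\rangle$ is the exact dark state of Refs.~\cite{WZ,Brown}.

We need three properties of $W$. As a function of real $k\in[0,n]$, $\ln W^2$ vanishes at $\bar k$ and has slope $O(1/N)$ there. Its second derivative lies between $-1/\delta$ and $-1/(N+1)$. Therefore
\begin{gather}
W=O(1),\qquad dW^2/dk=O(N^{-1/2}),\nonumber\\
1/W=O(1)\ \ \text{when}\ \ k-\bar k=O(\sqrt N).
\label{Wprop}
\end{gather}

We now construct a state that follows the moving dark state, in the spirit of superadiabatic \cite{Berry} and mean-field \cite{Hepp} expansions. Its leading part is
\begin{equation}
\chi_n=\frac1{\sqrt{n!}}\Big(D^\dagger+\frac{pB^\dagger+qA^\dagger}{\sqrt N}\Big)^{n}|0\rangle ,
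\end{equation}
evaluated at
\begin{equation}
q=-\frac{i\sqrt N\dot\vartheta}{\varepsilon}=O(\tau),\quad
p=-\frac{zq}{\varepsilon}=O\Big(\frac{\tau|z|}{\sqrt N}\Big).
\label{pq}
\end{equation}
To describe corrections, we associate with each polynomial $F(X,Y)$ the vector
\begin{equation}
[F]=F(\partial_p,\partial_q)\chi_n .
\end{equation}
The norm $\|\chi_n\|^2=[1+(|p|^2+|q|^2)/N]^n$ is bounded on bounded sets of complex $p,q$. Cauchy's inequality then gives $\|[X^iY^j]\|=O(1)$ for $i+j\le4$. So a polynomial of degree at most four with small coefficients represents a small vector.

Bilinear operators act on these polynomials in closed form. Indeed, $B^\dagger D\chi_n=\sqrt N\partial_p\chi_n$, $A^\dagger D\chi_n=\sqrt N\partial_q\chi_n$ and $D^\dagger D\chi_n=(n-p\partial_p-q\partial_q)\chi_n$. Replacing the annihilator $D$ by $B$ or $A$ multiplies the result by $p/\sqrt N$ or $q/\sqrt N$. Put $P=p+\partial_X$, $Q=q+\partial_Y$ and $L=XP+YQ$. Applying $F(\partial_p,\partial_q)$ gives the exact rules
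\begin{gather}
B^\dagger D\to\sqrt NX,\quad A^\dagger D\to\sqrt NY,\quad D^\dagger D\to n-L,\nonumber\\
D^\dagger B\to\frac{(n-L)P}{\sqrt N},\quad D^\dagger A\to\frac{(n-L)Q}{\sqrt N},\nonumber\\
B^\dagger B\to XP,\quad B^\dagger A\to XQ,\nonumber\\
A^\dagger B\to YP,\quad A^\dagger A\to YQ .
\label{rules}
\end{gather}
The rotation of $D$ and $B$ is generated by $\dot\vartheta(D^\dagger B-B^\dagger D)$, so that
\begin{equation}
\frac{d}{dt}\to\partial_t+\dot pX+\dot qY+\dot\vartheta\Big(\frac{(n-L)P}{\sqrt N}-\sqrt NX\Big).
\label{dt}
\end{equation}
Using $a=\cs D+\sn B$ and $i\dot\rho/(2\sqrt\rho)=\sqrt N\xi\cs\,q$, the two factors in the last line of Eq.~(\ref{Ht}) become
\begin{align}
\hat k-\bar k&\to\sqrt N\,\sn\cs\,(X+\xi P)+R_1,\label{kk}\\
a^\dagger A-\frac{i\dot\rho}{2\sqrt\rho}&\to\sqrt N\,\xi\cs\,\partial_Y+R_2,
\end{align}
where
\begin{align*}
R_1&=\sn^2XP-\cs^2L-\sn\cs\,LP/\sqrt N,\\
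R_2&=\sn XQ-\cs\,LQ/\sqrt N .
\end{align*}

We insert these rules into $i\,d/dt-\tilde H$. The large multiplication terms are $-(i\sqrt N\dot\vartheta+\varepsilon q)X$ and $-(\varepsilon p+zq)Y$, and both vanish by Eq.~(\ref{pq}). Apart from a scalar and the $\kappa$ term, what remains is $i\partial_t-H_0-R$, with
\begin{align}
H_0={}&\varepsilon Y\partial_X+\varepsilon'X\partial_Y+zY\partial_Y\nonumber\\
&+u_1\partial_X+u_2\partial_Y+u_3\partial_X\partial_Y,\\
R={}&-i(\dot pX+\dot qY)+\frac{i\dot\vartheta LP}{\sqrt N}+\frac{R_1R_2}{\sqrt\rho}\nonumber\\
&+\sqrt{\frac N\rho}\,\big\{\sn\cs(X+\xi P)R_2+\xi\cs R_1\partial_Y\big\}.
\end{align}
The coefficients are
\begin{gather*}
\varepsilon'=\varepsilon(1+n\sn^2\cs^2/\rho),\quad u_1=-i\sqrt N\xi\dot\vartheta=O(\tau\sqrt N),\\
u_3=\xi n\sn\cs^2/\sqrt\rho=O(\sqrt N),\quad u_2=pu_3=O(\tau|z|).
\end{gather*}
The operator $R$ has bounded coefficients and raises the degree by at most two. The frequency $\varepsilon$, which is very large at the start of the pulse, occurs only in $H_0$.

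On the constant polynomial, $H_0\cdot1=0$. The polynomial $r=R\cdot1=\sum r_{ij}X^iY^j$ has degree at most two. Each of its terms contains $p$, $q$, $\dot p$ or $\dot q$, so $r_{ij}=O(\tau)$ and $\dot r_{ij}=O(\tau^2)$. This bound is not enough, because it integrates to order one however slow the pulse is. We cancel $r$ by a correction $\eta=\sum_{1\le i+j\le2}\eta_{ij}X^iY^j$ such that $H_0\eta+r$ is a constant $\lambda_0$. Comparing coefficients gives the triangular system
\begin{align}
\varepsilon'\eta_{11}&=-r_{20},\nonumber\\
2z\,\eta_{02}&=-r_{02}-\varepsilon\eta_{11},\nonumber\\
2\varepsilon\,\eta_{20}&=-r_{11}-2\varepsilon'\eta_{02}-z\eta_{11},\nonumber\\
\varepsilon'\eta_{01}&=-r_{10}-2u_1\eta_{20}-u_2\eta_{11},\nonumber\\
\varepsilon\,\eta_{10}&=-r_{01}-z\eta_{01}-u_1\eta_{11}-2u_2\eta_{02},\nonumber\\
\lambda_0&=r_{00}+u_1\eta_{10}+u_2\eta_{01}+u_3\eta_{11}.
\label{system}
\end{align}
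We solve it from the top, using $1/\varepsilon=O(N^{-1/2})$, $1\le\varepsilon'/\varepsilon=O(1)$ and $|z|\le\sqrt N$. The result is
\begin{gather}
\eta_{11},\eta_{10}=O(\tau/\sqrt N),\qquad \lambda_0=O(\tau),\nonumber\\
\eta_{02},\eta_{20},\eta_{01}=O(\tau/|z|).
\label{eta}
\end{gather}
A time derivative costs one more factor of $\tau$, since $1/\varepsilon=\sn/\sqrt\rho$ and $\varepsilon'/\varepsilon$ are smooth functions of $\vartheta$.

The second line of Eq.~(\ref{system}) is where the detuning is used. The two bright branches of Ref.~\cite{LS} have energies whose sum is $\Delta$. A state with one quantum in each branch is therefore separated from the dark state only by $z$, and not by the collective coupling. The bosonic model has no matrix element to such a pair, but at finite filling it has to be controlled.

With this choice of $\eta$,
\begin{equation}
(i\partial_t-H_0-R)(1+\eta)=-\lambda_0(1+\eta)+(i\dot\eta-R\eta+\lambda_0\eta).
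\end{equation}
The last bracket has degree at most four and coefficients $O(\tau/|z|)$. In $\chi_n$ the photon number is binomial, with mean $\bar k+O(\sqrt N)$ and variance at most $N/4$. By Chebyshev's inequality and Eq.~(\ref{Wprop}), $\|W\chi_n\|$ is bounded below, and hence so is $\|W[1+\eta]\|$. Let $\Theta$ be the unit vector along $W[1+\eta]$. Equation~(\ref{kk}) gives $\|(\hat k-\bar k)\Theta\|=O(\sqrt N)$. Thus, for some complex function $\lambda(t)$,
\begin{equation}
(i\partial_t-H)\Theta=\lambda\Theta+O(\tau/|z|+\kappa\sqrt N).
\label{res}
\end{equation}

The scalars that we have dropped are all contained in $\lambda$, and only its imaginary part is needed. Take the scalar product of Eq.~(\ref{res}) with $\Theta$ and use ${\rm Re}\langle\Theta|\dot\Theta\rangle=0$. This gives $2\,{\rm Im}\,\lambda=\gamma\langle S\rangle+\kappa\langle\hat k\rangle$, up to the same error.

To evaluate $\langle S\rangle=\|A\Theta\|^2$, note that $A\chi_n=\sqrt\xi\,q\,\chi_{n-1}$ and $\|A[\eta]\|=O(\tau/|z|)$, the latter by Eq.~(\ref{rules}). The photon numbers in $\chi_n$ and $\chi_{n-1}$ differ by one Bernoulli trial. Equation~(\ref{Wprop}) then gives $\|W\chi_{n-1}\|/\|W\chi_n\|=1+O(N^{-1/2})$. Consequently $\langle S\rangle=\xi|q|^2+O(\tau^2/|z|)$, and
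\begin{equation}
2\,{\rm Im}\,\lambda=\gamma\xi|q|^2+\kappa\bar k+O\Big(\frac{\tau+\gamma\tau^2}{|z|}+\kappa\sqrt N\Big).
\label{Im}
\end{equation}
We move this error into the remainder of Eq.~(\ref{res}), so that ${\rm Im}\,\lambda\ge0$. Then $\exp(i\int_0^t\lambda)\Theta$ solves the Schr\"odinger equation up to a term of the size of the error in Eq.~(\ref{Im}). Since the propagator is a contraction, Duhamel's formula bounds the accumulated error by the time integral of that term.

At both ends of the pulse $p=q=0$. At $t=T$ we have $D=-C$, so $\Theta(T)=(-1)^n|0,c^n\rangle+O(1/|z|)$. At $t=0$ we have $\|\chi_n-|n,b^N\rangle\|\le\sqrt n\,\theta_0$. We may assume $\sqrt N\theta_0\le1$, and then $\Theta(0)=|n,b^N\rangle+O(1/|z|+\sqrt N\theta_0)$. Restoring $g$, we have proved the following adiabatic estimate.

\emph{There is a constant $M(x,K)$ such that, under the conditions (\ref{hyp}),}
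\begin{gather}
\big\|U|n,b^N\rangle-e^{i\varphi_n}e^{-\mathcal A_n/2}|0,c^n\rangle\big\|\le\mathcal E,\nonumber\\
\mathcal E=M\Big[\frac g{|z|}\Big(1+\frac\gamma{g^2T}\Big)+\kappa T\sqrt N+\sqrt N\theta_0\Big],
\label{adiabatic}
\end{gather}
\emph{where $\varphi_n$ is real and}
\begin{equation}
\mathcal A_n=\int_0^T\Big(\frac{\gamma\,n\sn^2\dot\vartheta^2}{g^2\rho}+\kappa\bar k\Big)dt .
\label{An}
\end{equation}
The error $\mathcal E$ does not depend on $n$, and crossings of the dark level with other levels are allowed. It is small at large detuning. It is also small on resonance if $\gamma\gg g$, provided $\gamma/(g^2T)$ stays bounded.

For a fixed pulse, the largest photon number is the worst case. To see this, put $m=n\sn^2$, $u=g^2/\Omega^2$ and $G=1+u(\bar k+\rho)$, at a time when $\Omega>0$. Equation~(\ref{angle}) reads $m=u\bar k\rho$, with $\bar k=n-m$ and $\rho=N-m$. Hence $\dot m=\dot u\bar k\rho/G$, and the first term in Eq.~(\ref{An}) equals $\gamma\dot u^2m/(4g^2uG^2)$. Treating $n$ as continuous, we find $\partial_nm=u\rho/G<1$ and $\partial_nG=u(1+u\bar k-u\rho)/G\le u/G$. Thus $\partial_n\bar k>0$ and
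\begin{equation}
\partial_n\ln\frac m{G^2}\ge\frac{G-2u\bar k}{\bar kG^2}>0 .
\end{equation}
So $\mathcal A_n$ is nondecreasing in $n$.

We can now describe the complete write and read cycle. The phases $\varphi_n$ need not be linear in $n$, but time reversal removes them, as in Refs.~\cite{Gorshkov,MT}. We read with the pulse $\Omega(T-t)$ and the detuning $-\Delta$. Let $\Pi=(-1)^S$. Conjugation by $\Pi$ turns the read Hamiltonian into $-H(T-t)^\dagger$, so the read propagator is exactly $\Pi U^\dagger\Pi$. Between the two pulses $\Omega=0$. The propagator $U_h$ of this interval and its adjoint both leave $|0,c^n\rangle$ fixed.

Write $U|n,b^N\rangle=\alpha_n|0,c^n\rangle+\psi_n$, where $\psi_n$ is orthogonal to $|0,c^n\rangle$ and $\|\psi_n\|\le\mathcal E$. The amplitude to recover $|n,b^N\rangle$ is
\begin{equation}
|\alpha_n|^2+\langle\psi_n|\Pi U_h|\psi_n\rangle ,
\end{equation}
and the phase has dropped out. For $\mathcal E\le1$ its real part is at least $e^{-\mathcal A_n}-3\mathcal E$. Without decay it is at least $1-2\mathcal E^2$. Different $n$ do not mix, and trajectories with a decay add a nonnegative amount to the fidelity $\mathcal F$. Hence \emph{every input with at most $n_0=\lfloor xN\rfloor$ photons, including one entangled with another system, is returned with}
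\begin{align}
\mathcal F&\ge e^{-2\mathcal A_{n_0}}-6\mathcal E,\label{F}\\
\mathcal F&\ge1-4\mathcal E^2\quad\text{if }\gamma=\kappa=0 .\label{F0}
\end{align}
With $\Delta=g\sqrt N$ and $\theta_0=1/N$, Eq.~(\ref{F0}) gives $1-\mathcal F=O(1/N)$ at any fixed $T$. This extends the memory of Ref.~\cite{LS} from $n\ll N$ to every filling below one.

We next minimize the loss, for $\gamma>0$ and $0<n<N$. Introduce $y\ge0$ by $\bar k=\delta\sinh^2y$, so that $\rho=\delta\cosh^2y$. Equation~(\ref{An}) becomes
\begin{equation}
\mathcal A[y]=\int_0^T\Big(\frac\gamma{g^2}\dot y^2+V(y)\Big)dt,\quad V=\kappa\delta\sinh^2y .
\label{action}
\end{equation}
Let $\mathcal A_*$ be its minimum over paths from $y(0)=\ell=\artanh\sqrt{n/N}$ to $y(T)=0$. The functional is strictly convex, and its minimizer $y_*$ obeys $2\gamma\ddot y_*/g^2=V'(y_*)$. The minimizer is nonnegative, since $|y|$ has the same action as $y$. It is therefore convex. Also $\dot y_*(T)\ne0$, by uniqueness for this equation, so $\dot y_*<0$ throughout.

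To see whether another protocol could do better, we enlarge the class of controls. Let the couplings $g_j$ be arbitrary with $|g_j|\le g$. Replace the $\Delta$ and $\Omega$ terms of Eq.~(\ref{H}) by any Hermitian $H_c(t)$ that commutes with $\hat k$ and with $\sum_j\sigma_{bb}^{(j)}$. This allows individual addressing, unlimited amplitudes, chirps, interactions and ancillas. Let $\mathcal P$ be the probability that, starting from $|n,b^N\rangle$, the cavity is empty at time $T$ and nothing has decayed.

Let $\Psi_k$ be the component of the state with $k$ photons, and put $P_k=\|\Psi_k\|^2$ and $E_k=\langle\Psi_k|S|\Psi_k\rangle$. Since $H_c$ conserves the photon number,
\begin{equation}
\dot P_k=J_{k+1}-J_k-\gamma E_k-\kappa kP_k,
\end{equation}
where $J_k=2\,{\rm Im}\sum_jg_j\langle\Psi_{k-1}|a\sigma^{(j)}_{ab}|\Psi_k\rangle$ and $J_0=J_{n+1}=0$. Each matrix element is at most $\sqrt k\,\|\sigma_{aa}^{(j)}\Psi_{k-1}\|\,\|\sigma^{(j)}_{bb}\Psi_k\|$. The vector $\Psi_k$ has $\delta+k$ atoms in $|b\rangle$, so the Cauchy--Schwarz inequality gives
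\begin{equation}
|J_k|\le2g\sqrt{\Lambda_kP_kE_{k-1}},\qquad \Lambda_k=k(\delta+k).
\end{equation}
A photon current thus requires excited population, as in the single-photon argument of Ref.~\cite{Goto}. Choose weights $f_k(t)>0$ with $f_0=1$. Maximizing over each $E_{k-1}$, we obtain
\begin{multline}
\frac d{dt}\sum_{k=0}^nf_kP_k\le\sum_{k=1}^nf_kP_k\Big\{\frac{\dot f_k}{f_k}-\kappa k\\
+\frac{g^2\Lambda_k}\gamma\,\frac{(f_{k-1}-f_k)^2}{f_{k-1}f_k}\Big\}.
\label{weights}
\end{multline}

Take $f_k=e^{-\mu(t)w_k}$ with $w_k=\frac12\sum_{l=1}^k\Lambda_l^{-1/2}$ and $w_0=0$. The last term in braces is $(4g^2\Lambda_k/\gamma)\sinh^2(\mu/4\sqrt{\Lambda_k})$. Because $\sinh v/v\le e^{v^2/6}$, it is at most $\beta g^2\mu^2/4\gamma$, where $\beta=\exp[\max_t\mu^2/48(\delta+1)]$. Gronwall's inequality and $\mathcal P=P_0(T)$ give
\begin{multline}
\ln\mathcal P\le-\mu(0)w_n\\
+\int_0^T\Big\{\frac{\beta g^2\mu^2}{4\gamma}+\max_{0\le k\le n}(-\dot\mu w_k-\kappa k)\Big\}dt .
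\label{dual}
\end{multline}

We choose $\mu=-2\gamma\dot y_*/g^2$, so that $-\dot\mu=V'(y_*)$. Comparing the sum $w_k$ with an integral gives
\[
w_k\le\arsinh\sqrt{k/\delta},\qquad \ell-w_n\le\delta^{-1/2}.
\]
The first inequality and the convexity of $V$ imply
\[
\kappa k\ge V(w_k)\ge V(y_*)+V'(y_*)(w_k-y_*).
\]
The maximum in Eq.~(\ref{dual}) is thus at most $-\dot\mu y_*-V(y_*)$. An integration by parts gives $-\int\dot\mu y_*=\mu(0)\ell-2(\gamma/g^2)\int\dot y_*^2$. It follows that \emph{for every control in the enlarged class and all $0<n<N$,}
\begin{equation}
\ln\mathcal P\le-(2-\beta)\mathcal A_*+\frac{\mu(0)}{\sqrt{N-n}} .
\label{converse}
\end{equation}
The function $\mu$ is largest at $t=0$. Conservation of $\gamma\dot y_*^2/g^2-V(y_*)$, together with $|\dot y_*(T)|\le\ell/T$, bounds it by
\begin{equation}
\mu(0)^2\le4\Big(\frac{\gamma\ell}{g^2T}\Big)^2+\frac{4\gamma\kappa n}{g^2}.
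\end{equation}

Now let $N\to\infty$ with $n=\lfloor xN\rfloor$, keeping $x\in(0,1)$, $g$, $\gamma$, $T$ and $\kappa N$ fixed. From here on constants may depend on these values, and $y_*$ and $\mathcal A_*$ refer to $n/N=x$. Since $\mu(0)$ stays bounded, Eq.~(\ref{converse}) gives $\limsup\mathcal P\le e^{-\mathcal A_*}$.

To reach this value, define $\vartheta_*$ by $\sinh y_*=\sinh\ell\,\cos\vartheta_*$. It is smooth on $(0,T]$, with $\vartheta_*=O(t^{1/2})$ and $\dot\vartheta_*=O(t^{-1/2})$. Multiply $\vartheta_*$ by a smooth cutoff $\zeta(t/t_1)$ that vanishes near $t=0$ and equals one for $t\ge t_1$. Treat $\pi/2-\vartheta_*$ in the same way near $t=T$. The velocity $\dot y$ stays bounded uniformly in $t_1$, so the action changes by $O(t_1)$. Convert this angle to $\theta$ by Eq.~(\ref{angle}) with $\xi=x$, and replace $\theta$ by $\theta_0+(1-2\theta_0/\pi)\theta$ with $\theta_0=1/N$.

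For fixed $t_1$ and large $N$, this pulse satisfies Eq.~(\ref{hyp}) with $\Delta=g\sqrt N/2$ and a constant $K$ independent of $N$. It has $\mathcal E=O(N^{-1/2})$, and $\mathcal A_{n_0}$ tends to $\mathcal A_*+O(t_1)$. Letting $t_1\to0$ slowly as $N$ grows, we arrive at the main result.

\emph{The supremum $\mathcal P_{\rm opt}$ of $\mathcal P$ over the enlarged class of controls satisfies}
\begin{equation}
\lim_{N\to\infty}\mathcal P_{\rm opt}=e^{-\mathcal A_*}.
\label{opt}
\end{equation}
\emph{The limit is attained by two-photon resonance EIT with one global control field. The same pulses write all smaller photon numbers with at least this limiting probability. Their worst-case write--read fidelity for up to $xN$ photons satisfies $\liminf\mathcal F\ge e^{-2\mathcal A_*}$.}

For $\kappa=0$ the minimizer is $y_*=\ell(1-t/T)$, and Eq.~(\ref{opt}) becomes Eq.~(\ref{main}). Before its ends are smoothed, the optimal pulse is
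\begin{equation}
\Omega(t)=\frac{g\sqrt{N-n}\,\sinh2y_*}{2\sqrt{\sinh^2\ell-\sinh^2y_*}} .
\end{equation}
At low filling the exponent in Eq.~(\ref{main}) reduces to the bosonic value $\gamma n/(g^2NT)$. The true exponent is larger by a factor of about $1.55$ at $x=0.5$ and $3.7$ at $x=0.9$. Equivalently, the largest filling that can be written in time $T$ with probability $e^{-\mathcal A}$ is $\tanh^2\!\sqrt{g^2T\mathcal A/\gamma}$.

The restriction $x<1$ cannot be dropped at fixed $T$. Equation~(\ref{dual}) also holds for $n=N$, where $w_N\ge\frac12\ln N$. Taking $\mu=h/\ln N$ with an arbitrarily large constant $h$ shows that $\mathcal P\to0$ whenever $T=o(\ln^2N)$.

With cavity decay one can also optimize over $T$. The constant weights with $f_k/f_{k-1}=\exp[-2\arsinh\sqrt{\kappa\gamma/4g^2(\delta+k)}]$ make every brace in Eq.~(\ref{weights}) vanish. Hence, for all $T$ and all $n\le N$,
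\begin{equation}
\ln\mathcal P\le-2\sum_{k=1}^n\arsinh\sqrt{\frac{\kappa\gamma}{4g^2(N-n+k)}} .
\end{equation}
In the limit above, the right side tends to
\begin{equation}
-\frac{2\sqrt{N\kappa\gamma}}g\,\big(1-\sqrt{1-x}\big).
\label{coop}
\end{equation}
This value is sharp. Along the path $\dot y=-g\sqrt{V/\gamma}$ the action is $2\sqrt{\kappa\gamma\delta}\,(\cosh\ell-1)/g$, which is the magnitude of Eq.~(\ref{coop}). Following this path down to a small $y$ and finishing linearly approaches that action in finite time, and Eq.~(\ref{opt}) then applies. Loss-free storage at finite filling therefore needs a single-atom cooperativity $g^2/\kappa\gamma$ of order $N$ or larger, whatever the protocol.

In summary, we have shown that the two-photon resonance EIT memory works at every filling below one, in a time that does not grow with the number of atoms, and with a rigorous error bound that replaces the first-order adiabatic condition. Its best loss-free probability is given exactly, as $N\to\infty$, by the minimum of the action (\ref{action}), and it is optimal among all controls that conserve the photon number and the population of $|b\rangle$. The construction assumes equal couplings, stable lower levels, photons that are already in the mode, and an initial control field $\Omega(0)\gg gN$. The upper bounds concern trajectories without decay and do not cover error correction after a decay. Whether a time of order $\ln^2N$ suffices at complete filling is left open.

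\end{document}
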